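\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\OX}{\mathcal O_{\mathcal X}}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\tenscat}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
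\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof for categorical PV-theory]{A short proof of the main results of categorical Picard-Vessiot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maurischat showed that, in an abstract framework covering differential and difference modules, Picard-Vessiot rings exist after a finite extension of constants. We give a short proof of this theorem from Schur's lemma and textbook commutative algebra. We also reprove his results on uniqueness, fibre functors, Galois groups and the Galois correspondence. Tannakian duality is not used, and one of the four axioms of the framework turns out to be unnecessary.
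\end{abstract}

\maketitle

\section{Introduction}

The classical construction of a Picard-Vessiot ring (PV-ring) for a linear differential equation has three steps (cf.~\cite[Ch.~1]{vdPS}). One adjoins a generic fundamental matrix, divides by a maximal differential ideal, and controls the new constants. Deligne \cite[\S 9]{De} and Andr\'e \cite{An} related these rings to fibre functors. Maurischat \cite{Ma} then developed the theory in any abelian tensor category $\C$ subject to four axioms (C1), (C2), (F1) and (F2), which hold in the differential, iterative differential and difference settings.

His central result is the existence statement (ii) below. We prove it together with all the other results that he lists as main results. The axioms and definitions are his, and are recalled in the text.

\begin{mainthm}
Let $\C$ satisfy {\rm (C1), (C2)} and {\rm (F1)}, let $k$ be its field of constants, and let $M\in\C$ be dualizable.
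\begin{enumerate}
\item There is a non-zero solution ring for $M$ of which every simple minimal solution ring is a quotient (Thm.~\ref{thm:universal}).
\item There is a finite field extension $\ell/k$ such that $M\otimes_k\ell$ has a PV-ring (Thm.~\ref{thm:existence}).
\item A simple solution ring with constants $k$ contains exactly one PV-ring. Two simple minimal solution rings become isomorphic after a finite extension of constants (Thm.~\ref{thm:uniqueness}).
\item For every field extension $\ell/k$, the isomorphism classes of PV-rings for $M\otimes_k\ell$ are in bijection with those of fibre functors $\tenscat{M\otimes_k\ell}\to\vect_\ell$ (Thm.~\ref{thm:fibre}).
\item A PV-ring $R$ and its fibre functor have the same automorphism group functor $\G$. It is an affine group scheme of finite type over $k$, and the scheme underlying $R$ is a $\G$-torsor (Thm.~\ref{thm:group}).
\item The closed normal subgroup schemes of $\G$ are in bijection with the subalgebras of $R$ that are PV-rings for objects of $\tenscat M$ (Thm.~\ref{thm:correspondence}).
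\end{enumerate}
\end{mainthm}

With (F2) as an additional hypothesis, these are the statements 5.7 and 5.12; 5.18; 5.14 and 5.17; 6.5; 7.4 and 7.8; and 8.1 of \cite{Ma}.

\medskip
\paragraph{\bf Earlier proofs}
The difficulty in (ii) is to show that the new constants have finite degree, with no assumption on $k$. In \cite[Thm.~2.1]{Ma} the degree is bounded by means of a primary decomposition and an analysis of purely inseparable extensions. That theorem has a flatness hypothesis, which is then supplied by \cite[Lemma 6.11]{De}. The proofs of (iv) and (vi) in \cite{Ma} use Tannakian duality, and (v) is obtained by constructing a Hopf algebra and two coactions explicitly.

The closest other work is by Nagy and Szamuely \cite[Sect.~2 and 3]{NS}, who independently found a shorter approach to versions of (iv) and (v). They work over an affine base and make faithful flatness part of the definition of a PV-ring. They obtain this ring by carrying the regular representation through Tannakian duality. For existence they invoke Deligne's theorem that a Tannakian category with a tensor generator has a fibre functor over a finite extension \cite[Cor.~6.20]{De}. This rests on the theory of non-neutral Tannakian categories and contains the difficulty of (ii).

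\medskip
\paragraph{\bf The present proof}
We replace the degree estimate by a one-paragraph argument: Hilbert's basis theorem produces a common eigenvector for all new constants, and such a vector can only exist if their degree is finite. No flatness is needed. The complete proof of (i) and (ii) is contained in Sections \ref{sec:algebra}--\ref{sec:existence}, and does not involve the category $\tenscat M$.

The other parts follow from a description of PV-rings that mentions neither simplicity nor minimality (Prop.~\ref{prop:criterion}). With it, (iv) and (v) reduce to representability and Yoneda's lemma, and no Hopf algebra identities have to be verified. Beyond basic commutative algebra we quote three general facts: the adjoint functor theorem, the invertibility of morphisms of tensor functors on a rigid category, and, for (vi) only, the existence of quotients of affine group schemes. Each is stated where it is used.

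\medskip
\paragraph{\bf Borrowed ideas}
The universal solution ring and the plan of the existence proof are classical, and appear in this generality in \cite{Ma}. Steps 1 and 2 in the proof of Thm.~\ref{thm:algebra} also follow \cite{Ma}. The use of the Noetherian property in Step 3 is akin to that in V\'amos' study of tensor products of fields \cite{Va}. Lemma \ref{lem:dual} combines the usual Fitting ideal argument for modules with connection (cf.~\cite{An}) with the usual construction of the dual of a flat cokernel (cf.~\cite[Sect.~1.3]{Co}). Attaching an algebra to a tensor functor through its right adjoint, as we do in Thm.~\ref{thm:fibre}, is a standard device (cf.~\cite[Sect.~2.1]{CS}). The gluing argument of Lemma \ref{lem:yoneda} is used for the regular representation in \cite[Sect.~3]{NS}.

\medskip

Section \ref{sec:algebra} contains the commutative algebra. Sections \ref{sec:setup} and \ref{sec:trivial} fix the framework and treat trivial modules. Existence is proved in Section \ref{sec:existence}, and uniqueness in Section \ref{sec:uniqueness}. The last three sections deal with fibre functors, the Galois group and the Galois correspondence.

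\section{A finiteness theorem in commutative algebra}\label{sec:algebra}

Throughout the article, algebras are commutative and unital. The following is \cite[Thm.~2.1]{Ma} with the flatness hypothesis removed.

\begin{thm}\label{thm:algebra}
Let $\ell/k$ be a field extension and $S\neq0$ a $k$-algebra. If $S\otimes_k\ell$ is an $S$-subalgebra of a finitely generated $S$-algebra $A$, then $[\ell:k]<\infty$.
\end{thm}

\begin{proof}
\textbf{1) We may assume that $S$ is an algebraically closed field.}
After localizing at a minimal prime, $S$ is local and its maximal ideal $\p$ consists of nilpotent elements. An element $z\in(S\otimes_k\ell)\cap\p A$ lies in $\mathfrak aA$ for a finitely generated, hence nilpotent, ideal $\mathfrak a\subseteq\p$. Take $s\ne0$ in the last non-zero term of $S\supseteq\mathfrak a\supseteq\mathfrak a^2\supseteq\cdots$. Then $sz=0$, so the coordinates of $z$ in a $k$-basis of $\ell$ are non-units, i.e.~$z\in\p\otimes_k\ell$. Thus $(S/\p)\otimes_k\ell$ embeds into $A/\p A$. Now extend scalars to an algebraic closure of $S/\p$.

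\smallskip
\textbf{2) The extension is algebraic.}
Suppose that $t\in\ell$ is transcendental over $k$. Then $S[t]\subseteq A$ is a polynomial ring. By Chevalley's theorem the image of the dominant morphism $\Spec A\to\Spec S[t]$ is constructible, so it misses only finitely many points. Hence it contains a point $t=c$ with $c\in S$ algebraic over $k$. If $f\in k[T]$ is the minimal polynomial of $c$, then $f(t)$ lies in a prime ideal of $A$. But $f(t)\in\ell^\times$ is a unit.

\smallskip
\textbf{3) The extension is finite.}
By the Nullstellensatz there is an $S$-algebra homomorphism $\varphi:A\to S$. As $A$ is Noetherian, the ideal generated by all $x-\varphi(x)$, $x\in\ell$, is generated by finitely many of them, say by those for $x_1,\dots,x_r$. Put $\ell_0=k(x_1,\dots,x_r)$, a finite extension of $k$. The ring $B=S\otimes_k\ell_0$ is Artinian, so its maximal ideal $B\cap\Ker\varphi$ kills some $b\in B\setminus\{0\}$. Then $b$ is killed by each $x_i-\varphi(x_i)$, and therefore
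\[ b\cdot x=(\varphi(x)b)\cdot1\qquad\text{for all }x\in\ell. \]
This is a non-trivial $B$-linear relation between $x$ and $1$ in $S\otimes_k\ell=B\otimes_{\ell_0}\ell$. So $x$ and $1$ are linearly dependent over $\ell_0$, and $\ell=\ell_0$.
\end{proof}

\section{Setup and first properties}\label{sec:setup}

We work under the following three axioms of \cite{Ma}. Tensor functors are understood to be strong symmetric monoidal.
\begin{itemize}
\item[(C1)] The category $\C$ is abelian and symmetric monoidal, and its unit $\one$ is simple.
\item[(C2)] All small inductive limits exist in $\C$.
\item[(F1)] We are given a scheme $\X$ and a faithful exact additive tensor functor $\upsilon:\C\to\mathsf{Qcoh}(\X)$ commuting with small inductive limits.
\end{itemize}
The axiom (F2), which we do not assume, requires $N$ to be dualizable as soon as $\upsilon(N)$ is finitely generated.

A faithful exact functor detects exactness, isomorphisms and inclusions between subobjects. Hence $\C$ inherits the following properties from $\mathsf{Qcoh}(\X)$. It is locally small, the subobjects of an object form a set, $\otimes$ commutes with inductive limits, and filtered inductive limits are exact. In particular, preimages commute with directed unions of subobjects, which gives:
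\begin{itemize}
\item[$(*)$] A morphism from an object of finite length to a directed union of subobjects factors through one of them.
\end{itemize}

The ring $k=\End_\C(\one)$ is commutative, hence a field by Schur's lemma. So $\C$ is $k$-linear and $\X$ is a non-empty $k$-scheme. For $N\in\C$ and a $k$-vector space $V$ one has the object $N\otimes_kV$, a direct sum of $\dim V$ copies of $N$. We write $\Vect_k$ for the category of $k$-vector spaces and $\vect_k$ for the finite dimensional ones.

The \textbf{constants} of $N$ are $N^\C=\Mor_\C(\one,N)$. The functor $(-)^\C$ is left exact, and by $(*)$ it commutes with directed unions and direct sums. Thus $(N\otimes_kV)^\C=N^\C\otimes_kV$.

An object $N$ is \textbf{dualizable} if there are an object $N^\vee$, an evaluation $N\otimes N^\vee\to\one$ and a coevaluation $\one\to N^\vee\otimes N$ satisfying the two triangle identities. In that case $\upsilon(N)$ is locally free of finite rank, since over an affine open subset the coevaluation provides a finite dual basis.

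\section{$\C$-algebras and trivial modules}\label{sec:trivial}

A \textbf{$\C$-algebra} is a commutative algebra $R$ in $\C$. Its modules form an abelian symmetric monoidal category $\C_R$, and $R$ is \textbf{simple} if it is a simple object of $\C_R$. For $N\in\C_R$ we have $N^\C=\Mor_{\C_R}(R,N)$. Hence $R^\C=\End_{\C_R}(R)$ is a $k$-algebra, and there is a natural morphism
\[ \eps_N:R\otimes_{R^\C}N^\C\longrightarrow N. \]
We call $N$ \textbf{trivial} if it is a direct sum of copies of $R$.

Suppose that $R^\C$ is a field. Then $V\mapsto R\otimes_{R^\C}V$ is a faithful exact tensor functor, and $(R\otimes_{R^\C}V)^\C=V$. So $N$ is trivial if and only if $\eps_N$ is an isomorphism, and $(-)^\C$ is a tensor equivalence from trivial modules to $R^\C$-vector spaces which preserves exact sequences.

\begin{lemma}\label{lem:schur}
Let $R$ be a simple $\C$-algebra. Then $R^\C$ is a field, submodules and quotients of trivial $R$-modules are trivial, and $\eps_N$ is a monomorphism for all $N\in\C_R$.
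\end{lemma}

\begin{proof}
The first claim is Schur's lemma. Given $L\subseteq R^{(I)}$, choose by Zorn's lemma a maximal $J\subseteq I$ with $L\cap R^{(J)}=0$. By maximality, each of the simple summands of $R^{(I)}$ meets $L\oplus R^{(J)}$ non-trivially, and so lies in it. Hence $R^{(I)}/L\cong R^{(J)}$ and $L\cong R^{(I\setminus J)}$. In particular $\Ker\eps_N$ is trivial. It has no non-zero constants, because $\eps_N$ is bijective on constants. So it is zero.
\end{proof}

Every non-zero $\C$-algebra has a simple quotient. Indeed, by $(*)$ the unit does not factor through the union of a chain of proper ideals, so Zorn's lemma applies.

\begin{rem}\label{rem:basechange}
Let $\ell/k$ be a field extension. A non-zero ideal of $\one\otimes_k\ell$ is a trivial $\one$-module by Lemma \ref{lem:schur}, so it contains a non-zero constant, which is a unit. Thus $\one\otimes_k\ell$ is simple. Its module category $\C_\ell$ therefore satisfies (C1), (C2) and (F1), with the scheme $\X\times_k\Spec\ell$ and the field of constants $\ell$. All our results hence apply to $\C_\ell$ as well. A $\C_\ell$-algebra $R$ has the same modules and the same constants in $\C_\ell$ as in $\C$, and the base change of $M\otimes_k\ell\in\C_\ell$ to $R$ is $R\otimes M$.
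\end{rem}

\section{Solution rings and existence of Picard-Vessiot rings}\label{sec:existence}

For the rest of the article, $M\in\C$ is a dualizable object.

\begin{defn}
A $\C$-algebra $R$ is a \textbf{solution ring} for $M$ if $\eps_{R\otimes M}$ is an isomorphism. It is \textbf{minimal} if no proper subalgebra is a solution ring. A \textbf{PV-ring} for $M$ is a simple minimal solution ring with $R^\C=k$. PV-rings for $M\otimes_k\ell$ are always meant in $\C_\ell$.
\end{defn}

Fix a non-empty affine open subset $\Spec S\subseteq\X$ over which $\upsilon(M)$ is free, say of rank $n$. Let $\Gamma(N)$ be the $S$-module of sections of $\upsilon(N)$ over it. Then $\Gamma$ is an exact tensor functor commuting with inductive limits.

A \textbf{frame} over a $\C$-algebra $R$ is an isomorphism $R^n\to R\otimes M$ in $\C_R$. Two frames differ by an element of $\GL_n(R^\C)$, and an algebra with a frame is a solution ring. Conversely, \emph{a solution ring $R$ whose constants form a field has a frame}. For $R\otimes M\cong R^{(I)}$ for some set $I$, and $\one\subseteq R$ gives $\Gamma(R)\neq0$, so that $|I|=n$ by comparing ranks over $\Gamma(R)$.

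\begin{thm}\label{thm:universal}
The functor $R\mapsto\{\text{frames over }R\}$ is represented by a quotient $U$ of $\Sym\bigl((M^\vee)^n\oplus M^n\bigr)$, and $\Gamma(U)\cong S[\GL_n]$. The algebra $U$ is a non-zero solution ring, and every simple minimal solution ring is a quotient of $U$.
\end{thm}

\begin{proof}
By duality, $R$-linear morphisms $\alpha:R^n\to R\otimes M$ and $\beta:R\otimes M\to R^n$ amount to morphisms $(M^\vee)^n\to R$ and $M^n\to R$ in $\C$. So $B=\Sym((M^\vee)^n\oplus M^n)$ carries a universal pair $(\alpha,\beta)$. In the same way, $\beta\alpha-\id$ and $\alpha\beta-\id$ amount to morphisms $\one^{n^2}\to B$ and $M\otimes M^\vee\to B$. The quotient $U$ of $B$ by the ideal generated by their images represents frames.

The functor $\Gamma$ commutes with this construction. Hence $\Gamma(U)$ is the universal $S$-algebra with two mutually inverse $n\times n$ matrices, which is $S[\GL_n]\neq0$.

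A simple solution ring $R$ has a frame, i.e.~a morphism $f:U\to R$. The algebras $U$ and $f(U)$ have frames, so they are solution rings. If $R$ is minimal, then $f(U)=R$.
\end{proof}

\begin{lemma}\label{lem:smallest}
Let $f:U\to R$ be a morphism of $\C$-algebras, where $R^\C=k$. Then $f(U)$ is the smallest solution ring inside $R$.
\end{lemma}

\begin{proof}
A solution ring $P\subseteq R$ has constants $k$, hence a frame. Over $R$ this frame differs from the one given by $f$ by a matrix in $\GL_n(k)$. Correcting it by this matrix, we get a frame over $P$ which induces $f$. So $f$ factors through $P$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $R$ is a simple $\C$-algebra and $\Gamma(R)$ is a finitely generated $S$-algebra, then $R^\C$ is a finite field extension of $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:schur}, applied to $R$ and to $\one$, the ring $\ell=R^\C$ is a field and the algebra morphism $\one\otimes_k\ell\to R$ is a monomorphism. Hence $S\otimes_k\ell\subseteq\Gamma(R)$, and Thm.~\ref{thm:algebra} applies.
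\end{proof}

\begin{thm}\label{thm:existence}
There is a finite field extension $\ell/k$ such that $M\otimes_k\ell$ has a PV-ring. More precisely, every simple quotient $R$ of $U$ is such a PV-ring, with $\ell=R^\C$.
\end{thm}

\begin{proof}
A simple quotient $R$ exists as $U\ne0$, and $\ell=R^\C$ is finite over $k$ by Lemma \ref{lem:finite}. In $\C_\ell$, the algebra $R$ is a simple solution ring for $M\otimes_k\ell$ with constants $\ell$. The frames of $M\otimes_k\ell$ are represented by $U\otimes_k\ell$, which maps onto $R$. So $R$ is minimal by Lemma \ref{lem:smallest}, applied in $\C_\ell$.
\end{proof}

\section{Uniqueness of Picard-Vessiot rings}\label{sec:uniqueness}

The next lemma takes over the role of (F2).

\begin{lemma}\label{lem:dual}
Let $N\in\C$ be dualizable and $L\subseteq N$. Then $N/L$ and $L$ are dualizable, with duals $K$ and $N^\vee/K$ for a subobject $K\subseteq N^\vee$.
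\end{lemma}

\begin{proof}
Signed sums of composites of symmetries and evaluations define morphisms
\[ d_r:L^{\otimes r}\otimes(N^\vee)^{\otimes r}\to\one,\qquad
c_r:L^{\otimes r}\otimes(N^\vee)^{\otimes(r+1)}\to N^\vee \]
which are given on local sections $x_j$ of $\upsilon(L)$ and $f_i$ of $\upsilon(N)^\vee$ by
\begin{align*}
d_r(x_1,\dots,x_r;f_1,\dots,f_r)&=\det\bigl(f_i(x_j)\bigr)_{1\le i,j\le r},\\
c_r(x_1,\dots,x_r;f_0,\dots,f_r)&=\Bigl(x_0\mapsto\det\bigl(f_i(x_j)\bigr)_{0\le i,j\le r}\Bigr).
\end{align*}
Each $d_r$ is zero or an epimorphism. We have $d_0=\id$, and $d_r$ is not an epimorphism once $r$ exceeds the rank of $\upsilon(N)$ at some point. So we can fix $r$ such that $d_r$ is an epimorphism and $d_{r+1}=0$. Let $K$ be the image of $c_r$. As $d_{r+1}=0$, it annihilates $L$.

Near any point of $\X$ there are sections with $\det(f_i(x_j))_{1\le i,j\le r}$ invertible, and we may arrange that $f_i(x_j)=\delta_{ij}$. Then $\upsilon(K)$ contains $f_0-\sum_{i=1}^r f_0(x_i)f_i$ for every $f_0$. It follows that $\upsilon(K)$ is the full annihilator of $\upsilon(L)$, and that $x=\sum_i f_i(x)x_i$ for every section $x$ of $\upsilon(L)$. So $\upsilon(L)$ is locally a direct summand of $\upsilon(N)$, and $\upsilon(N/L)$ is locally free with dual $\upsilon(K)$.

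Consequently the evaluation of $N$ induces a morphism $N/L\otimes K\to\one$, the composite $\one\to N^\vee\otimes N\to N^\vee\otimes N/L$ factors through the subobject $K\otimes N/L$, and the triangle identities hold; each of these assertions can be tested after applying $\upsilon$. Thus $K$ is dual to $N/L$. The same result for $K\subseteq N^\vee$, whose annihilator is $L$, shows that $L$ is dual to $N^\vee/K$.
\end{proof}

Let $\T=\tenscat M$ be the full subcategory of subquotients of finite direct sums of the objects $M^{\otimes i}\otimes(M^\vee)^{\otimes j}$. By the lemma, it is a rigid abelian tensor category. For $0\ne N\in\T$ the evaluation is non-zero, hence an epimorphism, so $\upsilon(N)$ has positive rank at every point. Since the rank at a point is additive, the objects of $\T$ have finite length.

Let $\hT\subseteq\C$ be the full subcategory of objects which are the directed union of their subobjects in $\T$. It is closed under subquotients, direct sums and tensor products, and so it contains $U$. For $A\in\hT$ the sheaf $\upsilon(A)$ is a directed union of locally free sheaves. Hence it is flat, and $A\otimes-$ is exact.

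\begin{lemma}\label{lem:split}
Let $R$ be a simple $\C$-algebra with $R^\C=k$, and let $P\subseteq R$ be a solution ring for $M$. Then $P\otimes N$ is a trivial $P$-module for all $N\in\T$.
\end{lemma}

\begin{proof}
The class of those $N\in\T$ for which $P\otimes N$ is trivial (necessarily of finite rank) contains $\one$ and $M$. It is closed under finite direct sums, tensor products and duals. For any $N\in\T$, the morphism $\eps_{P\otimes N}$ is a restriction of $\eps_{R\otimes N}$, hence a monomorphism by Lemma \ref{lem:schur}. It is also an epimorphism if $P\otimes N$ is a quotient of a trivial module. So the class is closed under quotients, and by duality under subobjects.
\end{proof}

\begin{prop}\label{prop:criterion}
A $\C$-algebra $R$ is a PV-ring for $M$ if and only if $R\in\hT$, $R^\C=k$, and $R\otimes N$ is a trivial $R$-module for all $N\in\T$.
\end{prop}

\begin{proof}
A PV-ring has these properties by Thm.~\ref{thm:universal} and Lemma \ref{lem:split}. Conversely, an algebra $R$ with these properties is a solution ring. A non-zero ideal $I$ contains some $0\neq N\in\T$. Multiplication $R\otimes N\to I$ is then a non-zero morphism from a trivial module, so $I^\C\neq0$ and $I=R$. Thus $R$ is simple.

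Let $P\subseteq R$ be a solution ring, and let $N\subseteq R$ belong to $\T$. By Lemma \ref{lem:split}, the $P$-module $P\otimes N$ is generated by constants. Multiplication $P\otimes N\to R$ sends these into $R^\C=k$, so its image lies in $P$. Hence $N\subseteq P$ for all such $N$, and $P=R$.
\end{proof}

\begin{thm}\label{thm:uniqueness}
\begin{enumerate}
\item A simple solution ring $R$ with $R^\C=k$ contains exactly one PV-ring for $M$, namely the image of any morphism $f:U\to R$.
\item For simple minimal solution rings $R_1$ and $R_2$, there is a finite extension $\ell/k$ containing $R_1^\C$ and $R_2^\C$ such that $R_1\otimes_{R_1^\C}\ell\cong R_2\otimes_{R_2^\C}\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The image $f(U)$ is a PV-ring by Lemma \ref{lem:split} and Prop.~\ref{prop:criterion}. By Lemma \ref{lem:smallest} it is the only minimal solution ring in $R$.

(ii) Both $R_i$ are quotients of $U$. By flatness $R_2\subseteq R_1\otimes R_2$, so $R_1\otimes R_2$ has a simple quotient $Q$. The field $\ell=Q^\C$ is finite over $k$ by Lemma \ref{lem:finite}. By Lemma \ref{lem:schur}, $R_i\otimes_{R_i^\C}\ell\to Q$ is a monomorphism. Its image is the image of a morphism $U\otimes_k\ell\to Q$, and so does not depend on $i$, by Lemma \ref{lem:smallest} in $\C_\ell$.
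\end{proof}

\section{Fibre functors}\label{sec:fibre}

A \textbf{fibre functor} is a $k$-linear faithful exact tensor functor $\T\to\vect_k$. We use two general facts.
\begin{itemize}
\item[(A)] Suppose that a locally small cocomplete abelian category has a set of generators, and that each object has only a set of quotients. Then every contravariant set-valued functor on it which turns inductive limits into projective limits is representable \cite[Ch.~V, \S 8]{ML}. This applies to $\hT$.
\item[(B)] A morphism between tensor functors defined on a rigid category is invertible. Its inverse at $N$ is the transpose of its component at $N^\vee$ \cite[\S 2.7]{De}.
\end{itemize}

For any $\C$-algebra $B$ and $N\in\hT$ put
\[ \omega_B(N)=(B\otimes N)^\C. \]
The algebra structure gives a unit in $\omega_B(\one)$ and products $\omega_B(N)\otimes_k\omega_B(N')\to\omega_B(N\otimes N')$. Natural transformations respecting both are called monoidal. For $N\in\T$ we have $\omega_B(N^\vee)=\Mor_\C(N,B)$, and in these terms the product of $a$ and $a'$ is $\mu_B\circ(a\otimes a')$, where $\mu_B$ is the multiplication of $B$.

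\begin{prop}\label{prop:omega}
For a PV-ring $R$, the functor $\omega_R:\hT\to\Vect_k$ is a faithful exact tensor functor commuting with inductive limits. It restricts to a fibre functor on $\T$.
\end{prop}

\begin{proof}
The tensor functor $A\mapsto R\otimes A$ is exact and faithful on $\hT$, since $R$ and $A$ are flat and $\one\subseteq R$. Each $R\otimes A$ is a quotient of a direct sum of modules $R\otimes N$ with $N\in\T$, so it is trivial by Prop.~\ref{prop:criterion} and Lemma \ref{lem:schur}. Now compose with the equivalence $(-)^\C$ of Section \ref{sec:trivial}. Dualizable objects go to finite dimensional spaces.
\end{proof}

\begin{lemma}\label{lem:yoneda}
Let $A$ and $B$ be $\C$-algebras with $A\in\hT$. Then $f\mapsto(f\otimes\id)^\C$ is a bijection from algebra morphisms $A\to B$ to monoidal transformations $\omega_A|_\T\to\omega_B|_\T$.
\end{lemma}

\begin{proof}
A natural transformation $\theta$ assigns to each $a:N\to A$ with $N\in\T$ a morphism $\theta(a):N\to B$, naturally in $N$. Its values on the inclusions $N\subseteq A$ glue to a unique morphism $f:A\to B$. As every $a$ factors through its image, $\theta(a)=f\circ a$ for all $a$. Now $\theta$ respects products if and only if $f\circ\mu_A$ and $\mu_B\circ(f\otimes f)$ agree on all $N\otimes N'\subseteq A\otimes A$, i.e.~are equal. It respects units if and only if $f$ does.
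\end{proof}

\begin{thm}\label{thm:fibre}
For every field extension $\ell/k$, the assignment $R\mapsto\omega_R$ is a bijection from isomorphism classes of PV-rings for $M\otimes_k\ell$ to isomorphism classes of fibre functors $\tenscat{M\otimes_k\ell}\to\vect_\ell$.
\end{thm}

\begin{proof}
By Rem.~\ref{rem:basechange} we may take $\ell=k$. Injectivity follows from Lemma \ref{lem:yoneda}.

Let $\omega$ be a fibre functor. Extend it to $\hT$ by $\omega(A)=\varinjlim\omega(N)$, where $N$ runs through the subobjects of $A$ in $\T$. By $(*)$, any directed family of these with union $A$ gives the same limit. Short exact sequences, tensor products and direct sums in $\hT$ are directed unions of short exact sequences, tensor products and finite direct sums in $\T$. So the extension is an exact tensor functor commuting with inductive limits.

By (A) there are $R\in\hT$ and a linear form $e:\omega(R)\to k$ such that
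\begin{equation}\label{eq:rep}
\Mor_\C(A,R)\longrightarrow\Hom_k(\omega(A),k),\qquad a\mapsto e\circ\omega(a),
\end{equation}
is bijective for all $A\in\hT$. Let $\one\to R$ and $R\otimes R\to R$ correspond to $\id_k$ and $e\otimes e$. This makes $R$ a $\C$-algebra, because the two sides of the unit, commutativity and associativity laws both correspond to $e$, $e^{\otimes2}$ and $e^{\otimes3}$, respectively.

Taking $A=N^\vee$ in \eqref{eq:rep} gives a natural isomorphism $\omega_R(N)\cong\omega(N)$ on $\T$, which is monoidal by construction. In particular $R^\C=k$, and $\omega_R|_\T$ is a tensor functor. Hence the morphisms $\eps_{R\otimes N}:R\otimes_k\omega_R(N)\to R\otimes N$ form a morphism of tensor functors $\T\to\C_R$. It is invertible by (B), so $R$ is a PV-ring by Prop.~\ref{prop:criterion}.
\end{proof}

\begin{rem}
The introduction of \cite{Ma} words this result with fibre functors $\T\to\vect_\ell$. The same proof gives that version. A PV-ring for $M\otimes_k\ell$ is a quotient of $U\otimes_k\ell$, so it lies in $\hT$, and in Lemma \ref{lem:yoneda} the $\ell$-linear transformations correspond to the morphisms of $\C_\ell$-algebras. Conversely, representing $A\mapsto\Hom_\ell(\omega(A),\ell)$ yields an algebra $R\in\hT$ with $R^\C=\ell$, $\omega_R\cong\omega$, and $R\otimes N$ trivial for $N\in\T$. It is simple and minimal in $\C_\ell$ by the proof of Prop.~\ref{prop:criterion}, with Lemma \ref{lem:split} applied in $\C_\ell$ to the objects $N\otimes_k\ell$.
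\end{rem}

\section{The Galois group scheme}\label{sec:group}

From now on $R$ is a PV-ring for $M$, and
\[ \omega=\omega_R,\qquad H=\omega(R)=(R\otimes R)^\C. \]
For a $k$-algebra $D$, let $\G(D)$ be the group of automorphisms of $R\otimes_kD$ as an algebra over $\one\otimes_kD$. Let $\uAut^\otimes(\omega)(D)$ be the group of automorphisms of the tensor functor $N\mapsto\omega(N)\otimes_kD$ from $\T$ to $D$-modules.

\begin{thm}\label{thm:group}
The group functors $\G$ and $\uAut^\otimes(\omega)$ are isomorphic, and are represented by the finitely generated $k$-algebra $H$. The $\X$-scheme $\Spec\upsilon(R)$ is a $\G$-torsor.
\end{thm}

\begin{proof}
Endomorphisms of the $(\one\otimes_kD)$-algebra $R\otimes_kD$ are the same as algebra morphisms $\sigma:R\to R\otimes_kD$. Since $\omega_{R\otimes_kD}=\omega\otimes_kD$, Lemma \ref{lem:yoneda} identifies them with the $D$-linear tensor endomorphisms of $\omega\otimes_kD$, compatibly with composition. These are all invertible by (B). So every $\sigma$ belongs to $\G(D)$, and $\G\cong\uAut^\otimes(\omega)$.

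Regard $R\otimes R$ as an $R$-algebra through the first factor. It is a trivial module as $R\in\hT$, so $R\otimes R\cong R\otimes_kH$. Therefore
\[ \G(D)=\Mor_{R\text{-alg}}(R\otimes R,R\otimes_kD)
=\Mor_{R\text{-alg}}(R\otimes_kH,R\otimes_kD)=\Hom_{k\text{-alg}}(H,D). \]
Since $R$ is a quotient of $\Sym(E)$ for some $E\in\T$, the algebra $H$ is a quotient of $\Sym(\omega(E))$, hence finitely generated.

The isomorphism $R\otimes R\to R\otimes_kH$ is the identity on the first factor and the universal element of $\G$ on the second. After applying $\upsilon$, this is the torsor condition. Finally, $\upsilon(R)$ is faithfully flat, since $\OX\to\upsilon(R)$ is injective with flat cokernel $\upsilon(R/\one)$.
\end{proof}

Explicitly, the value of $h\in H$ at $g\in\G(D)$ is the constant $h(g)=\mu(\id\otimes g)(h)\in D$, where $\mu$ is the multiplication of $R\otimes_kD$. For $\tau,\sigma\in\G(D)$ we have $\mu\circ(\tau\otimes g\sigma)=\tau\circ\mu\circ(\id\otimes\tau^{-1}g\sigma)$, and $\tau$ fixes $D$. Hence
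\begin{equation}\label{eq:translation}
\bigl((\tau\otimes\sigma)h\bigr)(g)=h(\tau^{-1}g\sigma).
\end{equation}
So $\G$ acts on $H$ by left translations through the first factor of $R\otimes R$, and by right translations through the second.

\section{The Galois correspondence}\label{sec:correspondence}

For a closed subgroup scheme $\K\le\G$, let $H^\K$ denote the invariants under right translation. We quote the following from \cite[Ch.~14--16]{Wa}.
\begin{itemize}
\item[(Q)] If $\K$ is normal, then $\G/\K=\Spec H^\K$ is an affine group scheme of finite type, and $\G\to\G/\K$ is a homomorphism with kernel $\K$. Every homomorphism $\G\to\GL_m$ with kernel $\K$ induces a closed immersion $\G/\K\to\GL_m$.
\end{itemize}

The invariant ring $R^\K$ is the equalizer of the two morphisms $R\to R\otimes_kk[\K]$ given by the universal element and the neutral element of $\K$. Exactness of $\omega$ and \eqref{eq:translation} give
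\[ \omega(R^\K)=H^\K. \]
For a subalgebra $T\subseteq R$, let $\uAut(R/T)\le\G$ be the subgroup functor of elements that restrict to the identity on $T$.

\begin{thm}\label{thm:correspondence}
The maps $T\mapsto\uAut(R/T)$ and $\K\mapsto R^\K$ are mutually inverse bijections between the subalgebras of $R$ which are PV-rings for some $N\in\T$ and the closed normal subgroup schemes of $\G$.
\end{thm}

\begin{proof}
Let $N\in\T$. A basis of $\omega(N)$ gives a frame $\alpha$ of $N$ over $R$. By Thm.~\ref{thm:uniqueness}, there is a unique PV-ring $R_N\subseteq R$ for $N$, and it is the image of the morphism classifying $\alpha$. Let $\rho_N:\G\to\GL_m$ be the action on $\omega(N)$ in this basis, so that $\sigma(\alpha)=\alpha\cdot\rho_N(\sigma)$. Its kernel $\K_N$ is closed and normal. It suffices to prove the following three claims.

\smallskip
\textbf{1) $\uAut(R/R_N)=\K_N$.}
An element $\sigma$ is the identity on $R_N$ if and only if it fixes the morphism classifying $\alpha$. This means $\sigma(\alpha)=\alpha$, i.e.~$\rho_N(\sigma)=1$.

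\smallskip
\textbf{2) $R^{\K_N}=R_N$.}
By the first claim, $R_N\subseteq R^{\K_N}$. The two factors of $R\otimes R_N$ provide two copies $\alpha_1,\alpha_2$ of the frame $\alpha$, and $\alpha_2=\alpha_1\cdot Z$ for some $Z\in\GL_m(\omega(R_N))$. Applying $\mu\circ(\id\otimes\sigma)$ shows that $Z(\sigma)=\rho_N(\sigma)$. By (Q), the entries of $Z$ and $Z^{-1}$ therefore generate the algebra $H^{\K_N}=\omega(R^{\K_N})$. So $\omega(R_N)=\omega(R^{\K_N})$, and the claim follows because $\omega$ is faithful and exact.

\smallskip
\textbf{3) Every closed normal subgroup scheme $\K$ equals some $\K_N$.}
By (Q), the algebra $\omega(R^\K)=H^\K$ is finitely generated. Choose $N\subseteq R^\K$ in $\T$ such that $\omega(N)$ generates it. By \eqref{eq:translation}, $\rho_N$ is the action by left translation on $\omega(N)\subseteq H^\K$. So $\K_N$ is the kernel of the translation action of $\G$ on $\G/\K$, which is $\K$.
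\end{proof}

\end{document}
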